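# A direct proof of the Strichartz estimates for half Klein–Gordon equations on weakly asymptotically flat backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the global Strichartz estimates of Herr and Hong, including the endpoints. We factor a Hamilton–Jacobi phase out of the Fourier transform of the exact solution and bound the remaining amplitude by Gronwall's inequality. This replaces the phase space parametrix of Tataru and Metcalfe–Tataru. The local energy estimates follow from the same bound.

## 1. Introduction

### The theorem

Let $d\ge3$, let $D=-i\partial$, and let $(g^{ij})=I+h$ be a continuous, real symmetric matrix function on $\mathbb R^{1+d}$. With $\operatorname{Op}$ the standard quantization, consider

$$
D_tu\pm\operatorname{Op}\Big(\sqrt{1+g^{ij}\xi_i\xi_j}\Big)u+A'u=f,\qquad u(0)=u_0. \tag{1}
$$

Put $\Omega_j=\{2^{-j}\le|\xi|\le2^j\}$. Fix smooth real radial functions $\psi_j$, equal to $1$ on $\Omega_j$ and supported in $\Omega_{j+1}$. Fix another, $\varphi$, supported in $\Omega_1$, with $\sum_{k\in\mathbb Z}\varphi(2^{-k}\xi)^2=1$ for $\xi\neq0$. Set $S_k=\varphi(2^{-k}D)$.

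Let $\mathcal A_1$ be the unit ball, and let $\mathcal A_R=\{R/2<|x|\le R\}$ for $R=2,4,\dots$. Define

$$
\|u\|_{LE}=\sup_RR^{-1/2}\|u\|_{L^2(\mathbb R\times\mathcal A_R)},\qquad 
\|f\|_{LE^*}=\sum_RR^{1/2}\|f\|_{L^2(\mathbb R\times\mathcal A_R)}.
$$

With $\nu_k=2^{2k}/\langle2^k\rangle$, the norms of [HH] are equivalent to

$$
\|u\|_{X_k}=\nu_k^{1/2}\sup_RR^{-1/2}\|u\|_{L^2(\mathbb R\times2^{-k}\mathcal A_R)},\qquad 
\|f\|_{X_k'}=\nu_k^{-1/2}\sum_RR^{1/2}\|f\|_{L^2(\mathbb R\times2^{-k}\mathcal A_R)},
$$

$$
\|u\|_{X^s}^2=\sum_k\langle2^k\rangle^{2s}\|S_ku\|_{X_k}^2,\qquad 
\|f\|_{Y^s}^2=\sum_k\langle2^k\rangle^{2s}\|S_kf\|_{X_k'}^2 .
$$

The space $Y^s$ is a Banach space embedded in $L^2_tH^{s-1/2}_x$.

Call $(p,q,\theta)$ *admissible* if $2\le p\le\infty$, $2\le q<\infty$, $0\le\theta\le1$ and

$$
\frac2p=(d-1+\theta)\gamma,\qquad\text{where }\gamma=\frac12-\frac1q.
$$

Put $\sigma=\frac12(d+1+\theta)\gamma$. The condition $q<\infty$ excludes only the forbidden endpoint $d=3$, $\theta=0$, $p=2$.

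Our main hypothesis is

$$
\|h\|_{L^\infty}+\sum_{j\in\mathbb Z}\ \sup_{t,\ 2^j\le|x|\le2^{j+1}}\big(|x||\nabla_xh|+|x|^2|\nabla_x^2h|\big)\le\epsilon. \tag{H1}
$$

For $|s|\geq1$ we also use, with $N_0=\lfloor d/2\rfloor+3$,

$$
|\nabla_xh|\le\epsilon,\qquad |\partial_x^\alpha h|\le\begin{cases}\epsilon|x|^{1-|\alpha|},&|x|\le1,\\ \epsilon|x|^{-2},&|x|\ge1,\end{cases}\qquad 2\le|\alpha|\le N_0. \tag{H2}
$$

**Theorem 1.** *Let $|s|<\frac{d+1}2$. Assume (H1), and also (H2) if $|s|\ge1$. Let $A'$ be linear with $\|A'u\|_{Y^s}\le\epsilon\|u\|_{X^s}$, and let $\epsilon\le\epsilon_0(d,s)$. Let $(p_i,q_i,\theta_i)$, $i=1,2$, be admissible, and let $f=f_1+f_2$. Whenever the right side below is finite, (1) has a unique solution $u\in C(\mathbb R;H^s)\cap X^s$, and*

$$
\|\langle D\rangle^{s-\sigma_1}u\|_{L^{p_1}L^{q_1}}+\|u\|_{L^\infty H^s\cap X^s}\lesssim\|u_0\|_{H^s}+\|\langle D\rangle^{s+\sigma_2}f_1\|_{L^{p_2'}L^{q_2'}}+\|f_2\|_{Y^s}. \tag{2}
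$$

This contains [HH, Theorem 1.1]. Up to constant factors in $\epsilon$, the hypotheses there include (H1) and

$$|\partial_x^\alpha h|\le\epsilon|x|^{-(|\alpha|+1)/2},\qquad 3\le|\alpha|\le N_0.$$

These give all of (H2) except the bounds on $\nabla h$ and $\nabla^2h$ for $|x|\le1$. For those, integrate $|\nabla^4h|\lesssim\epsilon|x|^{-5/2}$ inward from $|x|=1$. This gives $|\nabla^2h|\lesssim\epsilon|x|^{-1/2}$ and $|\nabla h|\lesssim\epsilon$.

### Previous work

Global Strichartz estimates under dyadic conditions like (H1) were proved by Tataru [T] for Schrödinger equations and by Metcalfe and Tataru [MT] for wave equations. For Klein–Gordon equations, the unit-frequency dispersive bound is due to Xue (see [HH]), and the full Strichartz estimates are due to Herr and Hong [HH]. They also give an application to cubic Dirac equations, which we do not revisit. Zhang and Zheng [ZZ] treat smooth, static, nontrapping scattering metrics. Cho [C] treats Dirac equations by another method, assuming polynomial decay and losing derivatives.

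To my knowledge, the proof in [HH] is the only previous proof of their theorem. It uses a time-dependent FBI transform, the long-time phase space kernel bound of [T], and an anisotropic version of that bound. It also needs an artificial damping symbol and a separate positive commutator proof of local energy decay.

### What is new

The proof below uses none of those five ingredients, and no pseudodifferential composition or boundedness theorem. Its main step is Lemma 4. The usual WKB iteration loses derivatives of the amplitude. We recover them by splitting the amplitude into smooth pieces times linear oscillations, and absorbing each oscillation into the phase. This leaves the Hessian of the phase unchanged, so Gronwall's inequality closes the argument.

The proof also gives slightly more than [HH]. It needs no time derivatives of $g$, does not require $h(t,0)=0$, and needs only two space derivatives when $|s|<1$.

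Several ideas are borrowed:

- Frequency-space Hamilton–Jacobi phases and time-dependent truncations come from long-range scattering theory [H, KY], as does Cook's method.
- Square-root-scale smoothing and the iteration of time-integrable errors appear in Smith [Sm]. The splitting of amplitudes is the one underlying Sjöstrand's algebra [Sj].
- The outgoing/incoming decomposition and the duality in Section 5 follow [T, MT]. One-sided dispersive bounds are used as in Hassell–Zhang [HZ].
- Euler's identity is used to control the radial curvature in [HH].

### Results used without proof

Besides Littlewood–Paley theory and standard interpolation, we use four facts.

- **Keel–Tao** [KT, Theorem 1.2, after rescaling time]. Suppose $T(t)$ is uniformly bounded on $L^2$ and $\|T(t)T(t')^*\|_{L^1\to L^\infty}\le M|t-t'|^{-a}$. Then $\|T(t)u\|_{L^pL^q}\lesssim M^\gamma\|u\|_2$ for $1/p=a\gamma$, $p\ge2$, $2\le q<\infty$.
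- **Christ–Kiselev** [CK]. If an operator-valued kernel $K(t,t')$ defines a bounded map $L^r_t\to L^p_t$ with $r<p$, then so do its restrictions to $t>t'$ and to $t<t'$.
- **Bilinear interpolation** [KT, Lemma 6.1]. A bilinear map bounded $E_0\times F_0\to G_0$, $E_0\times F_1\to G_1$ and $E_1\times F_0\to G_1$ is bounded $(E_0,E_1)_{1/3,2}\times(F_0,F_1)_{1/3,2}\to(G_0,G_1)_{2/3,1}$.
- **Van der Corput** [St, Chapter VIII]. If $\phi$ is real and $|\phi''|\ge M$ on an interval containing the compact support of $G$, then $|\int e^{i\phi}G|\lesssim M^{-1/2}\int|G'|$.

Throughout, $N$ is an arbitrarily large exponent. Smallness of $\epsilon$ is used only relative to finitely many constants.

## 2. The problem at unit frequency

Fix $\lambda>0$ and put

$$
\nu=\frac{\lambda^2}{\langle\lambda\rangle},\qquad\mu=\langle\lambda\rangle^{-2},\qquad a_0(\xi)=\psi_5(\xi)\frac{\langle\lambda\xi\rangle-1}{\nu},\qquad E=\xi\cdot\nabla_\xi .
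$$

All constants are independent of $\lambda$. Every derivative of $a_0$ is bounded, and on $\Omega_5$

$$
\nabla a_0=\frac{\langle\lambda\rangle}{\langle\lambda\xi\rangle}\,\xi,\qquad(\nabla^2a_0)\xi=\frac{\langle\lambda\rangle}{\langle\lambda\xi\rangle^3}\,\xi. \tag{3}
$$

So the speed and the tangential eigenvalues of $\nabla^2a_0$ are comparable to $1$, and the radial eigenvalue is comparable to $\mu$. Every derivative of $(\nabla^2a_0)\xi$ is $O(\mu)$.

An *amplitude* $b(t,x,\xi,\eta)$ defines an operator by

$$
\widehat{Bu}(\xi)=(2\pi)^{-d}\iint e^{ix\cdot(\eta-\xi)}b(t,x,\xi,\eta)\hat u(\eta)\,d\eta\,dx .
$$

Its kernel is

$$
B(x',y)=(2\pi)^{-2d}\int\Big(\iint e^{i(x'-x)\cdot\xi+i(x-y)\cdot\eta}\,b\,d\xi\,d\eta\Big)dx. \tag{4}
$$

If $b$ has fixed compact support in $(\xi,\eta)$ and its frequency derivatives are $O(w(x))$, the inner integral is $O(w(x)\langle x'-x\rangle^{-N}\langle x-y\rangle^{-N})$.

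We assume that $b$ is real, symmetric in $(\xi,\eta)$, supported in $\Omega_4\times\Omega_4$, continuous in $t$, and smooth in the other variables. Define

$$b^\sharp=\mu^{-1}(E-1)[b(t,x,\xi,\xi)],\qquad\xi\in\Omega_3.$$

We assume that each frequency derivative $\beta$ of $b$ or $b^\sharp$, of any order $\ge0$, satisfies

$$
|\beta|\lesssim\epsilon,\qquad|\nabla_x\beta|\lesssim\kappa(|x|),\qquad|\partial_x^\alpha\beta|\lesssim\kappa(|x|)\langle x\rangle^{-|\alpha|/2}\quad(|\alpha|\ge2). \tag{B}
$$

Here $\kappa$ is nonincreasing and $\kappa(0)+\int_0^\infty\kappa\lesssim\epsilon$. In particular $\langle r\rangle\kappa(r)\lesssim\epsilon$.

The operator $A(t)=a_0(D)+B(t)$ is self-adjoint and has kernel $O(\langle x-y\rangle^{-N})$. Let $U(t,t')$ be the unitary evolution of $D_t+A$. It preserves Fourier support in $\Omega_4$ and in $\Omega_5$. By Schur's test, $[\langle x-y\rangle^N,A]\langle x-y\rangle^{1-N}$ is bounded on $L^2$, uniformly in the parameter $y$. Induction on $N$ gives

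$$
\|\langle x-y\rangle^NU(t,t')\langle x-y\rangle^{-N}\|_{L^2\to L^2}\lesssim\langle t-t'\rangle^N. \tag{5}
$$

For an admissible triple, put

$$\|w\|_Z=\mu^{\theta\gamma/2}\|w\|_{L^pL^q},\qquad\|f\|_{Z'}=\mu^{-\theta\gamma/2}\|f\|_{L^{p'}L^{q'}}.$$

Also write $\mathcal E=L^\infty L^2\cap LE$.

**Proposition 2.** *Let $w\in C(\mathbb R;L^2)$ have Fourier support in $\Omega_4$ and solve $(D_t+A)w=S_0f_1+f_2$. If $\epsilon$ is small, independently of the admissible triples, then*

$$
\|w\|_{\mathcal E}+\|S_0w\|_{Z_1}\lesssim\|w(0)\|_2+\|f_1\|_{Z_2'}+\|f_2\|_{LE^*}.
$$

Sections 3–5 prove this proposition, and Section 6 deduces Theorem 1.

## 3. A model with decay in time

In this section $t\ge0$, $T\ge1$ and $\tau=T+t$. We replace (B) by

$$
|\beta|\lesssim\epsilon,\qquad|\nabla_x\beta|\lesssim k(t),\qquad|\partial_x^\alpha\beta|\lesssim k(t)\tau^{-|\alpha|/2}\quad(|\alpha|\ge2), \tag{M}
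$$

where $\tau k(t)+\int_0^\infty k\lesssim\epsilon$. The bound (5) still holds. Constants are independent of $T$.

For a function of $(t,\xi)$, put

$$
|F|_n=\max_{|\alpha|\le n}\tau^{-|\alpha|/2}|\partial_\xi^\alpha F|,\qquad\|F\|_n=\sup_\xi|F|_n .
$$

The scale $\tau$ is always taken at the time at which $F$ is evaluated. We write $F=\mathcal O(w)$ if $|F|_n\lesssim_nw$ for every $n$.

### Phases

Let $a=a_0(\xi)+b(t,x,\xi,\xi)$. A *phase* is a real function $\Phi(t,\xi)$ that starts from $0$ and solves

$$
\partial_t\Phi=a(t,\nabla\Phi,\xi),
$$

except that at finitely many times $t\ge0$ we may add a linear function of $\xi$. We call these additions *kicks*. At such a time, $\Phi$ denotes the value after the kick. Put

$$
X=\nabla\Phi,\qquad H=\nabla^2\Phi,\qquad W=H\xi,\qquad c=a_x(t,X,\xi),\qquad\mathcal D=\partial_t-c\cdot\nabla_\xi .
$$

Since $|c|\lesssim k$, each characteristic of $\mathcal D$ moves a total distance $O(\epsilon)$. Outside $\Omega_4$ the characteristics are stationary.

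**Lemma 3.** *Phases exist for all time and satisfy the following, uniformly in the kicks.*

1. *$H=\mathcal O(\tau)$ and $\nabla c=\mathcal O(k)$.*
2. *If two phases have no kicks in $(t',t]$, then $\sup|X_1-X_2|(t)\lesssim\sup|X_1-X_2|(t')$.*
3. *If $\Phi(0)=y\cdot\xi$ and there are no later kicks, then*
$$X=y+t\nabla a_0+O(\epsilon t),\qquad H=t\nabla^2a_0+O(\epsilon t).$$
*On $\Omega_2$, moreover, $W=\mathcal O(\mu t)$ and $W=t(\nabla^2a_0)\xi+O(\epsilon\mu t)$.*

*Proof.* Differentiating the equation gives

$$
\mathcal DX=a_\xi,\qquad\mathcal DH=a_{\xi\xi}+a_{\xi x}H+Ha_{x\xi}+Ha_{xx}H. \tag{6}
$$

Kicks do not change $H$. We have $H(0)=0$ and $|\mathcal DH|\lesssim1+k|H|+k|H|^2/\tau$. A continuity argument gives $|H|\lesssim t$, so the method of characteristics continues for all time.

Suppose $n\geq1$ and $\|H\|_{n-1}\lesssim\tau$. By (M) and the chain rule, the functions $a_{\xi\xi},a_{x\xi},a_{xx}$, evaluated at $(t,X,\xi)$, have $\|\cdot\|_n$ norms $O(1)$, $O(k)$ and $O(k/\tau)$ respectively. Also $\|\nabla c\|_{n-1}\lesssim k$. Differentiating (6) $n$ times therefore gives

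$$
|\mathcal D\nabla^nH|\lesssim k|\nabla^nH|+\tau^{n/2}.
$$

Gronwall's inequality gives $\|H\|_n\lesssim\tau$. This proves part 1.

The same differentiation now yields a transport estimate. If $\mathcal DF=MF+G$ with $M=\mathcal O(k)$, then along each characteristic

$$
|F|_n(t)\lesssim|F|_n(t')+\int_{t'}^t|G|_n,\qquad t'\le t. \tag{7}
$$

Here we used that $\tau$ increases.

For part 2, observe that

$$\mathcal D_1(X_1-X_2)=a_\xi(X_1)-a_\xi(X_2)+H_2(c_1-c_2)=O(k|X_1-X_2|).$$

The expansions of $X$ and $H$ in part 3 follow by integrating (6). Next, $\mathcal DW=(\mathcal DH)\xi-Hc$. On $\Omega_3$ this reads

$$
\mathcal DW=(\nabla^2a_0)\xi+\mu\big(b^\sharp_\xi+Hb^\sharp_x\big)+(a_{\xi x}+Ha_{xx})W .
$$

The three terms are $\mathcal O(\mu)$, $\mathcal O(\epsilon\mu)$ and $\mathcal O(k)W$. Characteristics ending in $\Omega_2$ stay in $\Omega_3$, so (7) gives $W=\mathcal O(\mu t)$. Integrating the equation gives the expansion of $W$. ∎

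### The amplitude equation

Say that $r(\xi,z,\zeta)$ has *size $w$* if

$$
|(\tau^{-1/2}\partial_\xi)^\alpha\partial_z^{\alpha'}\partial_\zeta^{\alpha''}r|\lesssim w\langle z\rangle^2\langle\zeta\rangle^m
$$

for all multi-indices, where $m$ may depend on $\alpha,\alpha''$ but not on $\alpha'$. For $F\in C_c^\infty$ put

$$
\mathcal R_rF(\xi)=(2\pi)^{-d}\iint e^{iz\cdot\zeta}\,r(\xi,z,\zeta)F(\xi+\zeta/\sqrt\tau)\,d\zeta\,dz.
$$

Integrate by parts with $\langle z\rangle^{-2j}(1-\Delta_\zeta)^j$, where $2j\in\{d+3,d+4\}$. Then integrate by parts with a high power of $\langle\zeta\rangle^{-2}(1-\Delta_z)$. This gives

$$
\|\mathcal R_rF\|_n\lesssim w\|F\|_{n+d+4}. \tag{8}
$$

Write $\hat u=e^{-i\Phi}F$. In the definition of $B$, substitute $x=X+\sqrt\tau z$ and $\eta=\xi+\zeta/\sqrt\tau$. The total phase in $e^{i\Phi}\widehat{Bu}$ becomes $z\cdot\zeta-\Psi$, where

$$
\Psi=\int_0^1(1-\varsigma)\,\zeta\cdot\tau^{-1}H(\xi+\varsigma\zeta/\sqrt\tau)\zeta\,d\varsigma .
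$$

Expand $b$ to first order in $x$ about $X$. Since $\Psi$ vanishes to second order at $\zeta=0$, Fourier inversion shows that the constant and linear terms contribute

$$b(t,X,\xi,\xi)F+ic\cdot\nabla F+i(\nabla_x\cdot\nabla_\eta b)F.$$

Consequently, between kicks, $(D_t+A)u=0$ is equivalent to

$$
\mathcal DF=\mathcal RF,\qquad\mathcal R=\mathcal R_r, \tag{9}
$$

where

$$
r=(\nabla_x\cdot\nabla_\eta b)(t,X,\xi,\xi)-ie^{-i\Psi}\int_0^1(1-\varsigma)\,z\cdot\tau b_{xx}\Big(t,X+\varsigma\sqrt\tau z,\xi,\xi+\frac{\zeta}{\sqrt\tau}\Big)z\,d\varsigma .
$$

By (M) and Lemma 3, $r$ has size $k(t)$. It vanishes for $\xi\notin\Omega_4$.

**Lemma 4 (amplitude bound).** *Suppose $\Phi$ has no kicks in $(t',t]$ and $F$ solves (9), with $F(t')$ smooth and supported in $\Omega_5$. Then*

$$
\|F(t)\|_n\lesssim_n\|F(t')\|_{n'},\qquad n'=n+2d+5.
$$

*Proof.* Fix $t$ and $n$. Let $V_\Phi(t')$ be the map $F(t')\mapsto F(t)$, and define

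$$
\Gamma(t_0)=\sup\|V_\Phi(t')G\|_n .
$$

The supremum is over $t'\in[t_0,t]$, over **all** phases without kicks in $(t',t]$, and over smooth $G$ supported in $\Omega_5$ with $\|G\|_{n'}\le1$.

This quantity is finite. Indeed, take $y=X(t',0)$. The $\xi$-derivatives of positive order of $\Phi-y\cdot\xi$ are bounded on $[t',t]\times\Omega_5$ in terms of $t$ and $T$ alone. Now apply (5) with $N=n+d$ and Sobolev embedding in $\xi$.

*Step 1: recovering derivatives.* We claim that for smooth $G$ supported in $\Omega_4$,

$$
\|V_\Phi(t')G\|_n\lesssim\Gamma(t')\|G\|_{n+d+1}. \tag{10}
$$

Choose $\pi\in C_c^\infty$ with $\sum_{j\in\mathbb Z^d}\pi(\cdot+j)=1$. With $\tau'=T+t'$, put

$$
G_j=\psi_4\,\pi(D_\xi/\sqrt{\tau'})\big(e^{i\sqrt{\tau'}j\cdot\xi}G\big),\qquad\text{so that}\qquad G=\sum_je^{-i\sqrt{\tau'}j\cdot\xi}G_j .
$$

In the convolution defining $G_j$, let all derivatives fall on the kernel, and then integrate by parts $n+d+1$ times. This gives

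$$
\|G_j\|_{n'}\lesssim\langle j\rangle^{-n-d-1}\|G\|_{n+d+1}.
$$

Let $\Phi_j$ be the phase obtained from $\Phi$ by the additional kick $\sqrt{\tau'}j\cdot\xi$ at time $t'$. The equation for $u$ is linear, so

$$
V_\Phi(t')G=\sum_je^{i(\Phi-\Phi_j)(t)}\,V_{\Phi_j}(t')G_j .
$$

Parts 1 and 2 of Lemma 3 give $\|e^{i(\Phi-\Phi_j)(t)}\|_n\lesssim\langle j\rangle^n$. Summing over $j$ proves (10).

*Step 2: Gronwall's inequality.* Take $G$ as in the definition of $\Gamma$, and extend it to later times by $\mathcal DG=0$. By (7) and (8), $\|G\|_{n'}\lesssim1$ and $\|\mathcal RG\|_{n+d+1}\lesssim k$. Duhamel's formula reads

$$
V_\Phi(t')G(t')=G(t)+\int_{t'}^tV_\Phi(t'')\,\mathcal RG(t'')\,dt''.
$$

By (10), $\Gamma(t_0)\le C+C\int_{t_0}^tk\,\Gamma$. Hence $\Gamma\lesssim1$. ∎

For a phase with no kicks after time $0$ and any smooth $F$ supported in $\Omega_5$, Duhamel's formula now gives

$$
\|F(t)\|_n\lesssim\|F(0)\|_{n'}+\int_0^t\|(\mathcal D-\mathcal R)F\|_{n'}. \tag{11}
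$$

### Point sources

Let $u$ solve the model equation with $\hat u(0)=e^{-iy\cdot\xi}F_0$, where $F_0$ is supported in $\Omega_5$ and all its derivatives are $O(1)$. Use the phase in part 3 of Lemma 3. By Lemma 4, $F=\mathcal O(1)$, and hence $|u|\lesssim1$.

A *transported cutoff* is a solution of $\mathcal D\chi=0$ whose initial value has all derivatives $O(1)$. Applying (7) to $\chi$ and to $\nabla\chi$ shows that both are $\mathcal O(1)$.

**Lemma 5.**

1. *If $\chi$ is a transported cutoff with $\chi(0)F_0=0$, then $\chi^mF=\mathcal O(T^{-m/2})$ for all integers $m\ge0$.*
2. *If $T=1$, then*
$$\|S_0u(t)\|_\infty\lesssim\mathfrak d(t):=\langle t\rangle^{-(d-1)/2}\langle\mu t\rangle^{-1/2}.$$

*Proof of part 1.* The $j$-fold commutator $\operatorname{ad}_\chi^j\mathcal R$ has amplitude $r\cdot(\chi(\xi)-\chi(\xi+\zeta/\sqrt\tau))^j$, which has size $k\tau^{-j/2}$. Also

$$
(\mathcal D-\mathcal R)(\chi^mF)=\sum_{j=1}^m\binom mj(\operatorname{ad}_\chi^j\mathcal R)(\chi^{m-j}F).
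$$

The claim follows from (8), (11) and induction on $m$.

*Proof of part 2.* Put $\ell=1+\mu\sqrt\tau$. We first show that, on $\Omega_1$,

$$
EX=\mathcal O(\mu\tau),\qquad EH=\mathcal O(\tau\ell),\qquad EF=\mathcal O(\ell). \tag{12}
$$

The first two bounds hold on all of $\Omega_2$, since $EX=W$ and $EH=\nabla W-H$.

For the third, choose a transported cutoff $\chi$ that is supported in $\Omega_2$ and equals $1$ near $\Omega_1$ at all times. Then

$$
[\mathcal D,\chi E]F=\chi(Ec-c)\cdot\nabla F=\chi(a_{xx}W+\mu b^\sharp_x)\cdot\nabla F=\mathcal O(k\ell).
$$

To commute with $\mathcal R$, note that for $\xi'=\xi+\varsigma\zeta/\sqrt\tau$ and any function $G$,

$$
\chi E\,[G(\xi')]=(\chi EG)(\xi')+\big(\chi(\xi)\xi-\chi(\xi')\xi'\big)\cdot\nabla G(\xi').
$$

The last coefficient is $\tau^{-1/2}\zeta$ times an average of $\mathcal O(1)$ functions.

With $G=H/\tau$, this identity shows that applying $\chi E$ to $e^{-i\Psi}$ multiplies the size of $r$ by $O(\ell)$. Applying $\chi E$ to the argument $X$ multiplies it by $O(\mu\sqrt\tau)$. Applying it to the explicit frequency arguments multiplies it by $O(1)$. Thus $\chi Er$ has size $k\ell$.

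The identity with $G=F$, together with (8), now gives $[\chi E,\mathcal R]F=\mathcal O(k\ell)$. Applying (11) to $\chi EF$ proves (12).

We turn to the oscillatory integral. Put $\mathsf p=\tau^{-1/2}(x-X)$. The operator

$$\mathsf L=\langle\mathsf p\rangle^{-2}\big(1-i\tau^{-1/2}\mathsf p\cdot\nabla_\xi\big)$$

fixes $e^{i(x\cdot\xi-\Phi)}$, and $\tau^{-1/2}\nabla\mathsf p=-H/\tau=\mathcal O(1)$. So for any $T$ and any compactly supported $F_1=\mathcal O(1)$,

$$
\int e^{i(x\cdot\xi-\Phi)}F_1\,d\xi=\int e^{i(x\cdot\xi-\Phi)}G\,d\xi,\qquad G=(\mathsf L^{\top})^NF_1=O(\langle\mathsf p\rangle^{-N}). \tag{13}
$$

Take $T=1$ and $F_1=\varphi F$. We may assume $t\ge1$. By (12), we also have $|EG|\lesssim\ell\langle\mathsf p\rangle^{-N}$. Along rays, the second derivative of the phase has modulus $\xi\cdot W/|\xi|^2\approx\mu t$. Estimating directly, or by van der Corput's lemma along rays, gives

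$$
|S_0u(t,x)|\lesssim\min\{1,\ \ell(\mu t)^{-1/2}\}\,J,\qquad J=\int_{\Omega_1}\langle\mathsf p\rangle^{-N}d\xi .
$$

It remains to show that $\ell J\lesssim t^{-(d-1)/2}$. Split a vector $v$ into parts parallel and perpendicular to $\xi\in\Omega_2$. By (3) and part 3 of Lemma 3, the mixed term in $v\cdot Hv$ is $O(\epsilon\mu t|v_\perp||v_\parallel|)$, and therefore

$$
v\cdot Hv\gtrsim t\big(|v_\perp|^2+\mu|v_\parallel|^2\big).
$$

Cover $\Omega_1$ by finitely many small balls in $\Omega_2$. On each ball $\Phi$ is strictly convex, so $X$ is injective, and $\det H\gtrsim\mu t^d$. Changing variables to $\mathsf p$ gives $J\lesssim\mu^{-1}t^{-d/2}$.

Now slice each ball by hyperplanes perpendicular to the direction of its centre. The Hessian of $\Phi$ on each slice is $\gtrsim t$. The same change of variables in $d-1$ dimensions gives $J\lesssim t^{-(d-1)/2}$. The two bounds together prove the claim. ∎

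## 4. Exact outgoing waves

We return to hypothesis (B).

**Lemma 6.** *There is $c_0>0$ with the following property. For $m=\varphi$ or $m=\psi_4$, there are operators $\Pi^\pm(t)=P^\pm+C^\pm(t)$ such that:*

1. *$P^++P^-=m(D)$, and the kernels satisfy*
$$|P^\pm(x,y)|\lesssim\langle x-y\rangle^{-N},\qquad|C^\pm(t;x,y)|\lesssim\epsilon\langle x\rangle^{-N}\langle y\rangle^{-N}.$$
2. *Let $\pm(t-t')\ge0$ and $\rho=\langle y\rangle+|t-t'|$. The kernel of $U(t,t')\Pi^\pm(t')$ is $O(1)$ everywhere, and is $O(\rho^{-N})$ for $|x|\le c_0\rho$.*
3. *If $m=\varphi$ and $\pm(t-t')\ge0$, then for either sign $\iota$,*
$$\|\Pi^\iota(t)^*U(t,t')\Pi^\pm(t')\|_{L^1\to L^\infty}\lesssim\mathfrak d(t-t').$$

*Proof.* Write $\omega_y=y/|y|$ and $\omega_\xi=\xi/|\xi|$. Choose a smooth real $\vartheta$ with $\vartheta(r)+\vartheta(-r)=1$ and $\vartheta(r)=0$ for $r\le-\frac14$. Define

$$
P^\pm(x,y)=(2\pi)^{-d}\int e^{i(x-y)\cdot\xi}\,m(\xi)\,\vartheta(\pm\omega_y\cdot\omega_\xi)\,d\xi .
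$$

Time translations preserve (B). So does the symmetry $u\mapsto\overline{u(-t)}$, which exchanges $P^+$ and $P^-$. It therefore suffices to treat the plus sign with $t'=0$. Fix $y\neq0$ and put $\rho=\langle y\rangle+t$.

By (3), there are absolute constants $c_0,C_0$ such that, for $\xi\in\Omega_5$,

$$
|y+t\nabla a_0(\xi)|\ge12c_0(|y|+t)\qquad\text{if }\ \omega_y\cdot\omega_\xi\ge-\tfrac34\ \text{ or }\ t\ge C_0\langle y\rangle. \tag{14}
$$

*Step 1: the model.* Let $\chi_0$ be a smooth cutoff equal to $1$ for $|x|\le1$ and supported in $|x|\le2$. Freeze the amplitude near the origin by setting

$$
b^y=b-\chi_0\Big(\frac x{c_0\rho}\Big)\big[b(t,x,\xi,\eta)-b(t,c_0\rho e_1,\xi,\eta)\big].
$$

This is independent of $x$ for $|x|\le c_0\rho$. On the shell $c_0\rho\le|x|\le2c_0\rho$, the bracket is $O(\rho\kappa(c_0\rho))$. The same holds for frequency derivatives and for $b^\sharp$. Hence $b^y$ satisfies (M) with $k(t)=\kappa(c_0\rho)$, both for $T=1$ and for $T=\langle y\rangle$.

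Let $u$ be the model solution with $u(0)=P^+(\cdot,y)$. Taking $T=1$ gives $|u|\lesssim1$ and $|S_0u|\lesssim\mathfrak d(t)$. We claim that also

$$
|u(t,x)|\lesssim\rho^{-N}\qquad\text{for }|x|\le4c_0\rho. \tag{15}
$$

Take $T=\langle y\rangle$, so that $\tau=\rho$. We may assume $\rho\ge2$. Wherever (14) applies, Lemma 3 gives $|x-X|\ge c_0\rho$, and so $|\mathsf p|\gtrsim\sqrt\rho$. Thus (13) proves (15) when $t\ge C_0\langle y\rangle$.

For earlier times we have $\rho\approx T$. Choose a transported cutoff that initially vanishes where $\omega_y\cdot\omega_\xi\ge-\frac14$ and equals $1$ on the part of $\Omega_5$ where $\omega_y\cdot\omega_\xi\le-\frac12$. By Lemma 5, $\chi^{2N}F=O(\rho^{-N})$. The remainder $(1-\chi^{2N})F$ is supported where (14) applies, and (13) handles it. This proves (15).

*Step 2: Cook's method.* Put $e=(D_t+A)u=(B-B^y)u$. The amplitude $b-b^y$ is $O(\epsilon)$, with all frequency derivatives, and is supported in $|x|\le2c_0\rho$. By (4), (15) and the boundedness of $u$,

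$$
\|\langle x\rangle^Ne(t)\|_2\lesssim\epsilon\rho^{-N}\qquad\text{for every }N.
$$

Therefore

$$
w_y(t)=u(t)+i\int_t^\infty U(t,t'')e(t'')\,dt''
$$

is an exact solution of $(D_t+A)w_y=0$. The integral has Fourier support in $\Omega_4$. By unitarity and Bernstein's inequality, it is $O(\epsilon\rho^{-N})$ in $L^\infty$. By (5) and Bernstein's inequality, its value at $t=0$ is $O(\epsilon\langle x\rangle^{-N}\langle y\rangle^{-N})$.

Define $C^+(0;x,y)$ to be this value. Then $w_y(t,x)$ is the kernel of $U(t,0)\Pi^+(0)$. Parts 1 and 2 follow, and so does the bound $|S_0w_y(t)|\lesssim\mathfrak d(t)$.

For part 3, let $m=\varphi$. Then $P^\iota=S_0\tilde P^\iota$, where $\tilde P^\iota$ corresponds to $m=\psi_4$. The adjoint of $\tilde P^\iota$ is bounded on $L^\infty$, so $|(P^\iota)^*w_y(t)|\lesssim\mathfrak d(t)$. Finally, parts 1 and 2 give $|C^\iota(t)^*w_y(t)|\lesssim\rho^{-N}$. ∎

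## 5. Proof of Proposition 2

Define

$$
T_\pm(t)=\Pi^\pm(t)^*U(t,0),\qquad K^\pm v(t)=\int_{\pm(t-t')>0}U(t,t')\Pi^\pm(t')v(t')\,dt'.
$$

The norm of $\langle x\rangle^{-1}w$ in $L^2L^2\cap L^\infty L^2$ is $O(\|w\|_{\mathcal E})$. So part 1 of Lemma 6 gives

$$
m(D)=\sum_\pm\big((\Pi^\pm)^*-(C^\pm)^*\big),\qquad\|(C^\pm)^*w\|_{Z\cap LE}\lesssim\epsilon\|w\|_{\mathcal E}. \tag{16}
$$

In Steps 1 and 2, $\mathcal N$ denotes $Z'$ when $m=\varphi$, and $LE^*$ when $m=\psi_4$.

**Step 1: $\big\|\int T_\pm(t)^*v(t)\,dt\big\|_2\lesssim\|v\|_{\mathcal N}$.**

For $m=\varphi$, part 3 of Lemma 6 and its adjoint give, for all $t\ne t'$,

$$
\|T_\pm(t)T_\pm(t')^*\|_{L^1\to L^\infty}\lesssim\mathfrak d(t-t')\le\mu^{-\theta/2}|t-t'|^{-(d-1+\theta)/2}.
$$

The claim is then the Keel–Tao theorem.

For $m=\psi_4$, it suffices to consider $v$ supported in one set $\mathbb R\times\mathcal A_R$. Parts 1 and 2 of Lemma 6, and their adjoints, give

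$$
\|1_{\mathcal A_R}T_\pm(t)T_\pm(t')^*1_{\mathcal A_R}\|_{L^2\to L^2}\lesssim\langle(t-t')/R\rangle^{-2}.
$$

By Young's inequality, $\|\int T_\pm^*v\|_2^2\lesssim R\|v\|_{L^2L^2}^2$.

**Step 2: $\|K^\pm v\|_{\mathcal E}\lesssim\|v\|_{\mathcal N}$.**

The $L^\infty L^2$ bound is Step 1 applied to time truncations of $v$. For the $LE$ bound, fix $R$ and divide the time axis into intervals $I_j$ of length $R/c_0$. Put $\tilde I_j=I_{j-1}\cup I_j\cup I_{j+1}$.

For $t\in I_j$, the contribution of $t'\in\tilde I_j$ has $L^2_x$ norm $O(\|1_{\tilde I_j}v\|_{\mathcal N})$. Moreover

$$\sum_j\|1_{\tilde I_j}v\|_{\mathcal N}^2\lesssim\|v\|_{\mathcal N}^2.$$

This holds for $Z'$ because $p'\le2$, and for $LE^*$ by Minkowski's inequality. So this contribution is $O(R^{1/2}\|v\|_{\mathcal N})$ in $L^2L^2$.

For the other $t'$ we have $|t-t'|\ge R/c_0$. Part 2 of Lemma 6 gives

$$\|1_{\mathcal A_R}U(t,t')\Pi^\pm(t')\|_{L^r\to L^2}\lesssim\langle t-t'\rangle^{-2},\qquad1\le r\le2.$$

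Young's inequality in time completes the step.

**Step 3: for $m=\varphi$, $\|S_0K^\pm v\|_{Z_2}\lesssim\|v\|_{Z_1'}$.**

By (16) and Step 2, it suffices to bound $(\Pi^\iota)^*K^\pm$. Its kernel is $T_\iota(t)T_\pm(t')^*$, restricted to $\pm(t-t')>0$. Unless $p_1=p_2=2$, the bound follows from Step 1 and the Christ–Kiselev lemma.

If $p_1=p_2=2$, we use the interpolation argument of [KT], allowing $\theta_1\ne\theta_2$. In this case $\gamma_i=(d-1+\theta_i)^{-1}<\frac12$. Let $\mathcal L_i(\alpha)$ be $L^2L^r$, where $\frac1r=\frac12+\alpha$, with its norm multiplied by $\mu^{-\theta_i\alpha/2}$. Thus $\mathcal L_i(\gamma_i)=Z_i'$. For $j\in\mathbb Z$ put

$$
\mathcal T_j(v_1,v_2)=\iint_{2^j\le\pm(t-t')<2^{j+1}}\big\langle T_\pm(t')^*v_1(t'),\,T_\iota(t)^*v_2(t)\big\rangle\,dt'\,dt.
$$

Consider the estimate

$$
|\mathcal T_j(v_1,v_2)|\lesssim2^{\,j\left(1-\frac{\alpha_1}{2\gamma_1}-\frac{\alpha_2}{2\gamma_2}\right)}\|v_1\|_{\mathcal L_1(\alpha_1)}\|v_2\|_{\mathcal L_2(\alpha_2)}. \tag{17}
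$$

At $(\alpha_1,\alpha_2)=(\frac12,\frac12)$, it follows from part 3 of Lemma 6. At $(\gamma_1,0)$, apply Step 1 to the $t'$ integral and then Cauchy–Schwarz in $t$. The point $(0,\gamma_2)$ is symmetric. By interpolation, (17) holds on the triangle with these vertices, whose interior contains $(\gamma_1,\gamma_2)$.

Apply bilinear interpolation to the couples $\big(\mathcal L_i((1-\delta)\gamma_i),\mathcal L_i((1+2\delta)\gamma_i)\big)$, with $\delta>0$ small. The target spaces $G_0,G_1$ consist of sequences that are $O(2^{j\delta})$ and $O(2^{-j\delta/2})$ respectively, so $(G_0,G_1)_{2/3,1}=\ell^1$. The interpolated source spaces are $L^2L^{q_i',2}$ with the normalization of $Z_i'$. They contain $Z_i'$ because $q_i'\le2$. Hence $\sum_j|\mathcal T_j|\lesssim\|v_1\|_{Z_1'}\|v_2\|_{Z_2'}$.

**Step 4: duality.**

Work on a compact time interval containing $0$, so that all norms of $w$ below are finite. Put $f=S_0f_1+f_2$ and $\mathcal F=\|f_1\|_{Z_2'}+\|f_2\|_{LE^*}$. For a test function $v$ supported in this interval,

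$$
\frac d{dt}\langle w,K^\pm v\rangle=i\langle f,K^\pm v\rangle\pm\langle(\Pi^\pm)^*w,v\rangle .
$$

Integrating gives

$$
\Big|\int\langle(\Pi^\pm)^*w,v\rangle\,dt\Big|\lesssim\big(\|w\|_{L^\infty L^2}+\mathcal F\big)\big(\|K^\pm v\|_{\mathcal E}+\|S_0K^\pm v\|_{Z_2}\big). \tag{18}
$$

First take $m=\varphi$. Steps 2 and 3 and (16) give, for every admissible $Z$,

$$
\|S_0w\|_Z\lesssim\|w\|_{\mathcal E}+\mathcal F. \tag{19}
$$

This did not use the Fourier support of $w$.

Next take $m=\psi_4$. The function $K^\pm v$ solves $(D_t+A)K^\pm v=\mp i\Pi^\pm v$. Translation by $z$ has norm $O(\langle z\rangle^{1/2})$ on $LE$ and $LE^*$, so kernels of size $O(\langle x-y\rangle^{-N})$ are bounded on both spaces. Applying (19) to $K^\pm v$ and using Step 2 gives $\|S_0K^\pm v\|_{Z_2}\lesssim\|v\|_{LE^*}$.

Since $w=\psi_4(D)w$, (16) and (18) now give

$$
\|w\|_{LE}\le C\big(\|w\|_{L^\infty L^2}+\mathcal F\big)+C'\epsilon\|w\|_{\mathcal E}.
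$$

The constant $C'$ is independent of the triples, and we absorb the last term. Finally, the energy identity gives

$$
\|w\|_{L^\infty L^2}^2\le\|w(0)\|_2^2+2\mathcal F\big(\|S_0w\|_{Z_2}+\|w\|_{LE}\big).
$$

The last two inequalities and (19) prove the proposition, uniformly in the interval. ∎

## 6. Proof of Theorem 1

By time reversal we may take the plus sign in (1). Put

$$\mathsf q=\sqrt{1+g^{ij}\xi_i\xi_j}-\langle\xi\rangle,\qquad Q=\operatorname{Op}(\mathsf q).$$

### Rescaling and smoothing

Fix $\lambda=2^k$. The substitution $u=\lambda^{d/2}e^{-it}w(\nu t,\lambda x)$ turns the $X_k$ norm into the $LE$ norm. After the equation is divided by $\nu$, it turns the $X_k'$ norm of the forcing into the $LE^*$ norm. On $\Omega_5$ the symbol becomes $a_0+\mathsf q_k$, where

$$
\mathsf q_k=\frac{\langle\lambda\rangle\,h_k^{ij}\xi_i\xi_j}{\Theta+\langle\lambda\xi\rangle},\qquad h_k=h(t/\nu,x/\lambda),\qquad\Theta=\sqrt{\langle\lambda\xi\rangle^2+\lambda^2h_k^{ij}\xi_i\xi_j}.
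$$

Euler's identity $(E-1)\Theta=-1/\Theta$ gives

$$
\mu^{-1}(E-1)\mathsf q_k=\frac{\langle\lambda\rangle^2}{\Theta\langle\lambda\xi\rangle}\,\mathsf q_k .
$$

Both expressions are smooth functions of $(h_k,\xi)$, uniformly in $\lambda$, and both vanish at $h_k=0$. Define

$$
\kappa(r)=\epsilon\langle r\rangle^{-2}+\sup_{t,\ |x|\ge\max(r,1)/2}\big(|\nabla h_k|+|x||\nabla^2h_k|\big).
$$

By (H1), $\kappa(0)+\int\kappa\lesssim\epsilon$. Choose a real even mollifier $\phi$ of integral $1$, supported in $|z|\le\frac1{10}$, and put

$$
\tilde{\mathsf q}(t,x,\xi)=\int\phi(z)\,\mathsf q_k(t,x+\langle x\rangle^{1/2}z,\xi)\,dz,
$$

$$
b=\tfrac12\psi_3(\xi)\psi_3(\eta)\big(\tilde{\mathsf q}(t,x,\xi)+\tilde{\mathsf q}(t,x,\eta)\big).
$$

This smoothing reproduces affine functions of $x$. The $\partial_x^\alpha$ derivative of its kernel has $L^1$ norm $O(\langle x\rangle^{-|\alpha|/2})$. For $|x_0|\ge1$, let $\Lambda_0$ be the first-order Taylor polynomial of $\mathsf q_k$ at $x_0$. On the ball being averaged, $\mathsf q_k-\Lambda_0=O(\kappa(|x_0|))$. Hence

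$$
|\partial_x^\alpha(\tilde{\mathsf q}-\Lambda_0)(x_0)|\lesssim\kappa(|x_0|)\langle x_0\rangle^{-|\alpha|/2}\qquad\text{for every }\alpha.
$$

For $|x_0|\le1$, all derivatives of $\tilde{\mathsf q}$ are $O(\epsilon)$. The same argument applies to frequency derivatives and to $\mu^{-1}(E-1)\mathsf q_k$. Thus $b$ satisfies (B), and $\tilde{\mathsf q}-\mathsf q_k=O(\kappa(|x|))$ with all frequency derivatives.

Let $B_k$ be the operator $\nu B$ written in the original variables, and put $L_k=D_t+\langle D\rangle+B_k$. The scaling factor for the Strichartz norms is

$$
\lambda^{d\gamma}\nu^{-1/p}\mu^{-\theta\gamma/2}=(\lambda/\langle\lambda\rangle)^{(1-\theta)\gamma}\langle\lambda\rangle^\sigma\le\langle\lambda\rangle^\sigma .
$$

So if $w$ has Fourier support in $2^k\Omega_4$ and $L_kw=S_kf_1+f_2$, Proposition 2 gives

$$
\begin{aligned}
\|w\|_{L^\infty L^2\cap X_k}&+\langle2^k\rangle^{-\sigma_1}\|S_kw\|_{L^{p_1}L^{q_1}}\\
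&\lesssim\|w(0)\|_2+\langle2^k\rangle^{\sigma_2}\|f_1\|_{L^{p_2'}L^{q_2'}}+\|f_2\|_{X_k'}.
\end{aligned} \tag{20}
$$

### The error

**Lemma 7.** *Let $Q'$ be $Q$ or $Q^*$. Let $\lambda\le\Lambda$ be the numbers $2^k,2^l$ in increasing order. There is $\delta=\delta(d,s)>0$ such that*

$$
\|(S_kQ'-B_kS_k)S_l\|_{X_l\to X_k'}\lesssim\epsilon\Big(\frac\lambda\Lambda\Big)^\delta\Big(\frac{\langle\lambda\rangle}{\langle\Lambda\rangle}\Big)^{|s|}.
$$

*Proof.* **Case $|k-l|\le3$.** Rescale as above, and let $\varphi_1=\varphi(2^{k-l}\cdot)$. The operators $S_kQS_l$, $S_kQ^*S_l$ and $B_kS_kS_l$ have amplitudes

$$
\varphi(\xi)\mathsf q_k(x,\eta)\varphi_1(\eta),\qquad\varphi(\xi)\mathsf q_k(x,\xi)\varphi_1(\eta),\qquad b(x,\xi,\eta)\varphi(\eta)\varphi_1(\eta).
$$

With all frequency derivatives,

$$
|\mathsf q_k(x)-\mathsf q_k(x')|+|\tilde{\mathsf q}(x)-\mathsf q_k(x')|\lesssim\kappa(|x'|/2)\langle x-x'\rangle^2 .
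$$

For $|x'|\ge1$ and $|x-x'|\le|x'|/2$, this follows from the mean value theorem and the bound on $\tilde{\mathsf q}-\mathsf q_k$. Otherwise the right side is $\gtrsim\epsilon$.

In (4), replace $\mathsf q_k(x)$ and $\tilde{\mathsf q}(x)$ by $\mathsf q_k(x')$. All three kernels then become the kernel of $\operatorname{Op}(\varphi\,\mathsf q_k\varphi_1)$. Their differences are therefore $O(\kappa(|x'|/2)\langle x'-y\rangle^{-N})$. Such a kernel maps $LE$ to $LE^*$ with norm $O(\kappa(0)+\int\kappa)=O(\epsilon)$.

**Case $|k-l|\ge4$.** Now $S_kS_l=0$. Since the desired bound is symmetric in $k,l$, it suffices by duality to treat $Q$. Taking the inverse Fourier transform in $\xi$ of $\nu_l^{-1}\psi_1(\xi)\mathsf q(t,x,2^l\xi)$ gives

$$
QS_lu(t,x)=\nu_l\int\langle z\rangle^{-d-2}\,c_z(t,x)\,(S_lu)(t,x-2^{-l}z)\,dz.
$$

Here $c_z$ is a smooth function of $h$, vanishing at $h=0$, uniformly in $z$ and $l$. It satisfies $|\partial_x^\alpha c_z|\lesssim\epsilon|x|^{-|\alpha|}$ for $|\alpha|\le2$. If $h$ satisfies (H2), so does $c_z$, up to a constant.

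Translation by $2^{-l}z$ has norm $O(\langle z\rangle^{1/2})$ on $X_l$. It therefore suffices to estimate

$$
\mathcal I=\frac{\Lambda^2}{\langle\Lambda\rangle}\Big|\iint c_z\,uv\,dx\,dt\Big|,
$$

where $u$ and $v$ have Fourier supports in $\lambda\Omega_1$ and $\Lambda\Omega_1$, and have norm $1$ in the corresponding dyadic $X$ spaces. We may replace $c_z$ by $c_\Lambda=\psi_2(D/\Lambda)c_z$.

By the definition of the norm when $\lambda r\ge1$, and by the reproducing formula at frequency $\lambda$ when $\lambda r\le1$,

$$
\|u\|_{L^2(\mathbb R\times\{|x|\le r\})}\lesssim\frac{\langle\lambda\rangle^{1/2}}\lambda(\lambda r)^m\qquad\text{for every }m\in[\tfrac12,\tfrac d2].
$$

Let $M_R$ be the supremum of $|c_\Lambda|$ on $\mathbb R\times\Lambda^{-1}\mathcal A_R$. By Cauchy–Schwarz,

$$
\mathcal I\lesssim\Big(\frac{\langle\lambda\rangle}{\langle\Lambda\rangle}\Big)^{1/2}\sum_RM_R\,R^{m+1/2}\Big(\frac\lambda\Lambda\Big)^{m-1}, \tag{21}
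$$

where $m$ may depend on $R$.

All moments of the convolution kernel defining $c_\Lambda$ vanish, so we may subtract any Taylor polynomial of $c_z$ at $x$. For an increment $y$, the remainder after degree one is $O(\epsilon|x|^{-2}|y|^2)$. Under (H2), the remainder after degree $N_0-1$ is $O(\epsilon|x|^{1-N_0}|y|^{N_0})$ if $|x|\le1$, and $O(\epsilon|x|^{-2}|y|^{N_0})$ if $|x|\ge1$.

These bounds follow from Taylor's theorem when $|y|\le|x|/2$. Otherwise, estimate $c_z(x+y)-c_z(x)$ and the remaining Taylor terms separately. For $R=1$, use instead that $c_z$ is bounded, or Lipschitz under (H2). We obtain $M_R\lesssim\epsilon R^{-2}$ in all cases. Under (H2), for $\Lambda>1$, we also obtain

$$
M_R\lesssim\begin{cases}\epsilon\Lambda^{-1}R^{1-N_0},&R\le\Lambda,\\ \epsilon\Lambda^{2-N_0}R^{-2},&R>\Lambda.\end{cases}
$$

Put $\varrho=\langle\lambda\rangle/\langle\Lambda\rangle$, and note that $\lambda/\Lambda\le\varrho$. The first bound on $M_R$ gives

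$$\mathcal I\lesssim\epsilon(\lambda/\Lambda)^{m-1}\varrho^{1/2},\qquad1<m<\tfrac32.$$

With $m$ close to $\frac32$, this suffices if $\Lambda\le1$ or $|s|<1$.

Otherwise, use (21) with $m=\frac d2$ for $R\le\Lambda$ and $m=\frac54$ for $R>\Lambda$. Since $N_0\ge\frac{d+5}2$, both sums converge, and

$$
\mathcal I\lesssim\epsilon(\lambda/\Lambda)^{d/2-1}\varrho^{3/2}+\epsilon(\lambda/\Lambda)^{1/4}\varrho^{N_0-3/2}.
$$

In each term the exponent of $\lambda/\Lambda$ is positive, and the two exponents add up to at least $\frac{d+1}2>|s|$. ∎

### Summation

Lemma 7, its adjoint and Schur's test give

$$
\sum_k\langle2^k\rangle^{2s}\|(S_kQ-B_kS_k)u\|_{X_k'}^2\lesssim\epsilon^2\|u\|_{X^s}^2, \tag{22}
$$

$$
\Big\|\sum_k(QS_k-S_kB_k)w_k\Big\|_{Y^s}^2\lesssim\epsilon^2\sum_k\langle2^k\rangle^{2s}\|w_k\|_{X_k}^2. \tag{23}
$$

The operator $\sum_kS_kB_kS_k$ maps $H^s$ to $H^{s-1}$. So (23) also shows that $Qu=\sum_kQS_k^2u$ is a well-defined distribution for $u\in C(\mathbb R;H^s)\cap X^s$.

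*Existence and the estimate.* Solve $L_kw_k=S_kf$ with $w_k(0)=S_ku_0$, and put

$$\mathcal G(u_0,f)=\sum_kS_kw_k.$$

Apply (20), with $f_1$ replaced by $\psi_1(2^{-k}D)f_1$ and $f_2$ by $S_kf_2$. Then square and sum with weights $\langle2^k\rangle^{2s}$. Since $p_i\ge2$ and $2\le q_i<\infty$, the Littlewood–Paley inequality and its dual show that $\mathcal G(u_0,f)$ belongs to $C(\mathbb R;H^s)$ and satisfies (2). Its initial value is $u_0$, and

$$
(D_t+\langle D\rangle+Q+A')\,\mathcal G(u_0,f)=f+\mathcal Q(u_0,f),
$$

where

$$
\mathcal Q(u_0,f)=\sum_k(QS_k-S_kB_k)w_k+A'\mathcal G(u_0,f).
$$

By (23), $\|\mathcal Q(u_0,f)\|_{Y^s}$ is at most $C\epsilon$ times the right side of (2). In particular, $\mathcal Q(0,\cdot)$ has norm at most $\frac12$ on $Y^s$ when $\epsilon\le\epsilon_0(d,s)$. A Neumann series gives $f_3\in Y^s$ with

$$f_3+\mathcal Q(0,f_3)=-\mathcal Q(u_0,f).$$

Then $u=\mathcal G(u_0,f+f_3)$ solves (1) and satisfies (2).

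*Uniqueness.* Let $u\in C(\mathbb R;H^s)\cap X^s$ solve (1) with $u_0=0$ and $f=0$. Then

$$
L_kS_ku=-(S_kQ-B_kS_k)u-S_kA'u.
$$

By (20) and (22), $\|u\|_{X^s}\lesssim\epsilon\|u\|_{X^s}$, so $u=0$. This proves Theorem 1. ∎

## References

[C] Y. Cho, *Scattering for cubic and Yukawa–Hartree Dirac equations with polynomially decaying spacetime metrics*, arXiv:2611.17593.

[CK] M. Christ and A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001).

[H] L. Hörmander, *The existence of wave operators in scattering theory*, Math. Z. 146 (1976).

[HH] S. Herr and S. Hong, *Strichartz estimates for the half Klein-Gordon equation on asymptotically flat backgrounds and applications to cubic Dirac equations*, arXiv:2502.13670.

[HZ] A. Hassell and J. Zhang, *Global-in-time Strichartz estimates on nontrapping, asymptotically conic manifolds*, Anal. PDE 9 (2016).

[KT] M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

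[KY] H. Kitada and K. Yajima, *A scattering theory for time-dependent long-range potentials*, Duke Math. J. 49 (1982).

[MT] J. Metcalfe and D. Tataru, *Global parametrices and dispersive estimates for variable coefficient wave equations*, Math. Ann. 353 (2012).

[Sj] J. Sjöstrand, *An algebra of pseudodifferential operators*, Math. Res. Lett. 1 (1994).

[Sm] H. F. Smith, *A parametrix construction for wave equations with $C^{1,1}$ coefficients*, Ann. Inst. Fourier 48 (1998).

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[T] D. Tataru, *Parametrices and dispersive estimates for Schrödinger operators with variable coefficients*, Amer. J. Math. 130 (2008).

[ZZ] J. Zhang and J. Zheng, *Strichartz estimate and nonlinear Klein-Gordon on non-trapping scattering space*, arXiv:1606.00959.
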